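\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\String}{String}

\begin{document}

\title{Morava $E$-theory of Lie $2$-groups}
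\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Morava $E$-theory of the classifying space of a compact Lie
$2$-group, or $n$-group, is a Noetherian ring, and we compute its Krull
dimension. The same holds for every finite Postnikov system of finite type with
finite fundamental group. If the system is simply connected and has torsion-free
homotopy groups, we obtain a power series ring, whatever the $k$-invariants are.
We apply this to the string $2$-group of a simple Lie group $G$. Its Morava
$E$-theory is a power series ring of Weyl group invariants at all primes and
heights, with two families of exceptions: $G=\Spin(n)$, $n\geq 15$, and $G=E_8$,
at the prime $2$. At height $2$, the case of elliptic cohomology, there is no
exception.
\end{abstract}

\section{Introduction}

The subject of this paper is the ring of characteristic classes of a Lie
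$2$-group. A Lie $2$-group $\cG$, given for instance by a crossed module, is an
extension of an ordinary group $G$, its \emph{cokernel}, by the $2$-group
$[A\to 1]$ attached to an abelian group $A$, its \emph{kernel}. We call $\cG$
compact when $G$ and $A$ are compact Lie groups. The basic example is the string
$2$-group $\String(G)$ of a simple Lie group~\cite{BCSS}, whose kernel is a
circle. Compact Lie $n$-groups are built in the same way from $G$ and a list of
compact abelian Lie groups $A_1,\dots,A_{n-1}$.

Two theorems govern the characteristic classes of an ordinary compact Lie group.
They form a Noetherian ring (Venkov~\cite{Ve}, and Evens~\cite{Ev} for finite
groups). For a connected group, away from its torsion primes, they form a
polynomial ring of Weyl group invariants (Borel~\cite{Bo}). One would like to
have both theorems for $2$-groups. With real coefficients, Ginot and
Xu~\cite{GX} computed the cohomology of compact Lie $2$-groups with finite or
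connected cokernel; see also~\cite{BS}. With coefficients in $\Z$ or $\F_p$,
however, finiteness fails at once. The classifying space of $[S^1\to 1]$ is
$K(\Z,3)$, and its mod $p$ cohomology has infinitely many polynomial generators.

Between rational and mod $p$ cohomology lie the Morava $E$-theories, one for
each height $h\geq 1$. Height $1$ is $p$-adic $K$-theory, and height $2$ is
elliptic cohomology completed at a supersingular curve. We show that both
theorems extend to higher groups in these theories.

Our first result (Theorem~\ref{th:main}) is that, for every compact Lie
$n$-group $\cG$, the ring $E^*(B\cG)$ is a finite module over a power series
subring $E_*[[y_1,\dots,y_d]]$, where
\begin{equation}\label{eq:dim}
d=\rk G+\sum_{j\geq 1}\binom{h-1}{j}\dim A_j .
\end{equation}
In particular it is Noetherian. The theorem allows twisted coefficients. It also
covers every space with finite fundamental group and finitely many nonzero
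homotopy groups, all finitely generated. Finiteness was known for
Eilenberg--Mac Lane spaces by Ravenel and Wilson~\cite{RW}, and for spaces whose
homotopy groups are all finite by Hopkins and Lurie~\cite{HL}. We use both
results.

The main step is of independent interest (Theorem~\ref{th:tower}). If such a
space is simply connected and its homotopy groups have no $p$-torsion, then its
$E$-cohomology is a power series ring, the same as for the corresponding product
of Eilenberg--Mac Lane spaces. Hopkins, Ravenel and Wilson~\cite{HRW} discovered
that Morava $K$-theory does not see the $k$-invariants of homotopy commutative
$H$-spaces, and they also treated loop spaces. Here no multiplication is
assumed, and the $k$-invariants may be rationally nontrivial, as they are for
the maximal torus of a string $2$-group. The idea is that the formal groups
attached to different layers of a Postnikov system have different slopes, so
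that one layer cannot act on another in homology. To pass to a general $\cG$ we
combine ambidexterity with the norm argument of Evens and the Becker--Gottlieb
transfer. This occupies Sections~\ref{sec:local}--\ref{sec:compact}.

We then turn to the string $2$-group. Let $G$ be simple and simply connected,
with maximal torus $T$ and Weyl group $W$, and let $\cT$ be the preimage of $T$
in $\String(G)$. We prove (Theorem~\ref{th:string}) that
\begin{equation}\label{eq:string}
E^*(B\String(G))=E^*(B\cT)^W\cong E_*[[y_1,\dots,y_{\rk G+h-1}]],
\end{equation}
unless $p=2$ and either $G=\Spin(n)$, $n\geq15$, $h\geq 3$, or $G=E_8$,
$h\geq 4$. Thus the torsion primes of $G$ almost disappear when $G$ is replaced
by $\String(G)$. In the two remaining families we show that~\eqref{eq:string} is
false for $h\geq4$ and $h\geq5$ respectively, which leaves one height undecided
in each. At height $2$, formula~\eqref{eq:string} is a topological counterpart
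of Looijenga's theorem on invariant theta functions~\cite{Lo}. The Morava
$K$-theory of the stable space $BO\langle 8\rangle$ was studied by Kitchloo,
Laures and Wilson~\cite{KLW}. The mod $p$ cohomology of $B\String(G)$ was
studied by Harada and Kono~\cite{HK}, to whom the use of the fibration
$G/T\to B\cT\to B\String(G)$ goes back.

Finally we consider the structure $2$-group $[G\to\Aut^+(G)]$ of oriented
$G$-gerbes. For $G=T^2$ it has a single real characteristic class of positive
degree~\cite{GX}. We find that its elliptic cohomology surjects onto the first
cohomology of all the modular curves of $p$-power level. So the finiteness
theorem does not extend to this infinite cokernel.

\medskip

\noindent{\bf Notations:} We fix a prime $p$ and a formal group of height
$h\geq1$ over a perfect field $\kappa$ of characteristic $p$. Its Morava
$E$-theory is an $E_\infty$-ring $E$ with $E_*=E_0[u^{\pm1}]$, $|u|=2$, and
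$E_0=W(\kappa)[[u_1,\dots,u_{h-1}]]$. Let $\m$ be the maximal ideal of $E_0$. We
fix an associative $E$-algebra $K=E/\m$ with $K_*=\kappa[u^{\pm1}]$. As a
spectrum it is a wedge of suspensions of the Morava $K$-theory $K(h)$. Tensor
products and dimensions of $K$-homology groups are taken over $K_*$.

Recall~\cite[\S8]{HS} that if $K_*X$ is even, then the completed $E$-homology of
$X$ is the completion of a free module, $E^*X$ is its dual, and reduction modulo
$\m$ gives $K_*X$ and $K^*X$. If moreover $K^0X$ is a power series ring on the
reductions of $t_1,\dots,t_d\in\widetilde E^0X$, then
$E^*X=E_*[[t_1,\dots,t_d]]$.

\section{Classifying spaces of Lie $n$-groups}

By a \emph{tower} we mean a simply connected space $Z$ whose homotopy groups are
finitely generated and vanish above some degree, called its length. We say that
$Z$ is \emph{$p$-torsion free} if its homotopy groups are. Put
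$$d(Z)=\sum_{m\geq2}\binom{h-1}{m-2}\rk\pi_mZ .$$

\begin{definition}
A \emph{space of compact type} is the total space of a fibration
$$F\longrightarrow X\longrightarrow BG,$$
where $G$ is a compact Lie group, not necessarily connected, and $F$ is a tower.
\end{definition}

For a closed subgroup $H\subset G$ we write $X_H=X\times_{BG}BH$. If $T$ is a
maximal torus, then $X_T$ is a tower, and it is $p$-torsion free when $F$ is. We
set
$$d(X)=d(X_T)=\rk G+d(F).$$
All these spaces are connected and have CW models with finite skeleta.

\begin{example}
The classifying space of a Lie $2$-group $\cG$ with kernel $A$ and cokernel $G$
fibers over $BG$ with fiber $B^2A$; see~\cite[\S3]{GX}. The only nonzero
homotopy groups of $B^2A$ are $\pi_2=\pi_0A$ and $\pi_3=\pi_1A$. So $B\cG$ is of
compact type if $\cG$ is compact. Passing to a maximal compact subgroup, one
sees that it is enough to have Lie groups $G$ and $A$ with $\pi_0G$ finite and
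$\pi_0A$ finitely generated.

A \emph{compact Lie $n$-group} is a group in smooth higher stacks obtained from
a compact Lie group $G$ by successive extensions by the deloopings $B^jA_j$,
$1\leq j<n$, of compact abelian Lie groups. Each extension gives a fibration of
classifying spaces. Hence $B\cG$ is of compact type, with
$\rk\pi_{j+2}F=\dim A_j$, and $d(B\cG)$ is given by~\eqref{eq:dim}.
\end{example}

\begin{example}
Taking $G$ finite, we obtain all connected spaces with finite fundamental group
whose universal cover is a tower. For $G$ simply connected, all the connected
covers of $BG$ are of compact type.
\end{example}

\section{Cohomology with local coefficients}\label{sec:local}

We use the Leray--Hirsch theorem in the following form.

\begin{lemma}\label{lm:LH}
Let $F\to X\xrightarrow{f}Y$ be a fibration with $Y$ connected, and let
$r:K_*X\to K_*F$ be a $K_*$-linear retraction of the natural map. Then
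$(r\otimes f_*)\Delta:K_*X\to K_*F\otimes K_*Y$ is an isomorphism.
\end{lemma}

\begin{proof}
The same formula defines a map $K_*(X\times_YY')\to K_*F\otimes K_*Y'$ of
homology theories on spaces $Y'$ over $Y$. It is an isomorphism when $Y'$ is a
point.
\end{proof}

Call a $K(h)$-local $E$-module $N$ \emph{finite} if $\pi_*N$ is finitely
generated over $E_*$. Equivalently, $\pi_*(K\otimes_EN)$ is finite dimensional;
equivalently, $N$ is dualizable~\cite[Proposition~10.11]{Ma}. A \emph{finite
local system} on a space $X$ is a functor $M$ from the $\infty$-groupoid $X$ to
finite $E$-modules. We write $C^*(X;M)$ for its homotopy limit and
$E^i(X;M)=\pi_{-i}C^*(X;M)$.

An element of $E^0X$ acts as an endomorphism of $M$. For a sequence
$x=(x_1,\dots,x_d)$ in $E^0X$ we denote by $M/x$ the iterated cofiber, that is,
the Koszul complex. It is again a finite local system.

\begin{definition}
A finite sequence $x$ of classes in $E^0X$, all vanishing on points, is a
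\emph{system of parameters} on $X$ if $C^*(X;M/x)$ is finite for every finite
local system $M$. No minimality is required.
\end{definition}

Recall that a space is \emph{$\pi$-finite} if it has finitely many components
and finitely many nonzero homotopy groups, all finite.

\begin{lemma}\label{lm:fib}
{\rm(i)} The empty sequence is a system of parameters on a finite complex and on
a $\pi$-finite space.

{\rm(ii)} Let $F\to X\xrightarrow{f}Y$ be a fibration with $Y$ connected. If a
sequence $x$ in $E^0X$ restricts to a system of parameters on $F$, and $y$ is a
system of parameters on $Y$, then $(x,f^*y)$ is a system of parameters on $X$.
\end{lemma}

\begin{proof}
(i) The case of a finite complex is clear. A $\pi$-finite space is ambidextrous
for $K(h)$-local $E$-modules~\cite{HL,CSY1}, and a limit of dualizable objects
over an ambidextrous space is dualizable~\cite[\S2.1]{CSY2}.

(ii) The local system $M'=f_*(M/x)$ has value $C^*(F;M/x)$, so it is finite.
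Moreover $C^*(X;M/(x,f^*y))\simeq C^*(Y;M'/y)$.
\end{proof}

In particular, a system of parameters pulls back to a system of parameters along
any map whose fiber is a finite complex or is $\pi$-finite.

\begin{lemma}\label{lm:Nak}
Let $X$ be connected with finite skeleta, and let $x=(x_1,\dots,x_d)$ be a
system of parameters on $X$.

{\rm(i)} For every finite local system $M$, the module $E^*(X;M)$ is finitely
generated over $E_*[[x_1,\dots,x_d]]$. Hence $E^0X$ is a complete Noetherian
local ring of dimension at most $h+d$.

{\rm(ii)} A finite sequence $y$ in $\widetilde E^0X$ is a system of parameters
as soon as $E^0X/(\m,y)$ has finite length.
\end{lemma}

\begin{proof}
(i) On the $n$-skeleton, $E^i(X^{(n)};M)$ is a finitely generated $E_0$-module
on which $\widetilde E^0X$ acts nilpotently. Such modules are linearly compact,
so $\lim^1$ vanishes and $E^i(X;M)=\lim_nE^i(X^{(n)};M)$. Thus $E^0X$ is local,
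and $E^i(X;M)$ is an $(x)$-adically separated module over $E_0[[x]]$. Now
$E^i(X;M)/x_j$ embeds in $E^i(X;M/x_j)$. If the latter is finitely generated
over $E_0[[x]]$, then so is $E^i(X;M)$, by the complete Nakayama
lemma~\cite[Theorem~8.4]{Mat}. Starting from $M/x$, we remove the $x_j$ one at a
time.

(ii) The module $E^i(X;M/y)$ is finitely generated over $E^0X$ and is killed by
a power of the ideal $(y)$. By hypothesis and completeness, the quotient of
$E^0X$ by such a power is finite over $E_0$.
\end{proof}

\section{Cohomology of $[A\to 1]$ and of its deloopings}

We need the following theorem of Ravenel and Wilson~\cite{RW}. For this
formulation see~\cite{BL} and, at all primes, \cite[\S2]{HL}.

\begin{theorem}\label{th:RW}
For $m\geq2$, $K_*K(\Z,m)$ is even, and $\Phi_m=\Spf K^0K(\Z,m)$ is a
$p$-divisible formal group of height $\binom{h}{m-1}$ and dimension
$\binom{h-1}{m-2}$. It is isoclinic of slope $(m-1)/h$ for $m\leq h+1$, and it
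is zero for $m>h+1$.
\end{theorem}

In this section $\Lambda$ and $\Lambda'$ are finitely generated abelian groups
without $p$-torsion. Torsion prime to $p$ does not affect $K$-homology, so in
proofs we may take them to be free.

\begin{lemma}\label{lm:EM}
Let $m\geq1$, and let $D=K_*K(\Lambda,m)$ with its Pontryagin product.
\begin{enumerate}
\item[{\rm(i)}] $\Tor^D(K_*,K_*)$ is concentrated in even total degree.
\item[{\rm(ii)}] $\Ext_D(K_*,K_*)$ is a finitely generated polynomial algebra,
and $\Ext_D(K_*,V)$ is a finite module over it for every finite dimensional
$D$-module $V$.
\item[{\rm(iii)}] For $m'>m$, every Hopf algebra map $D\to K_*K(\Lambda',m')$ is
trivial.
\item[{\rm(iv)}] If $m\geq2$, then $D$ is an increasing union of finite
dimensional Hopf subalgebras, over each of which it is flat and injective.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=1$, $D$ is an exterior algebra on odd generators and the assertions are
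clear. Let $m\geq2$. Assertion (iii) holds because there is no nonzero map
between isoclinic $p$-divisible groups of different slopes.

Let $\Psi$ be the $p$-divisible group dual to $\Lambda\otimes\Phi_m$. By Cartier
duality, the degree zero part $D_0$ is the union of the rings
$\mathcal O(\Psi[p^j])$ along the flat maps $[p]^*$. A finite dimensional Hopf
algebra is a Frobenius algebra, so its flat modules are injective. This
proves~(iv).

If $m\geq h+1$, then $\Psi$ is \'etale, so every $D$-module is flat. Since
$\Ext^s_D(K_*,V)$ is dual to $\Tor_s^D(K_*,V^*)$, it vanishes for $s>0$. This
gives (i) and (ii).

If $2\leq m\leq h$, then $\Psi$ is connected. Write $\Psi=\Spf P$, with
$P=\kappa[[s_1,\dots,s_c]]$ and maximal ideal $\mathfrak n$. Let $P_\infty$ be
the colimit of the sequence $P\to P\to\cdots$ whose maps are $[p]^*$. It is flat
over the first term, and $D_0=P_\infty/(s_1,\dots,s_c)$. So $D_0$ is resolved by
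the Koszul complex, and $L=D_0\otimes^{\mathbf L}_{P_\infty}\kappa$ is an
exterior algebra on $c$ generators of homological degree $1$. The map $[p]^*$
vanishes on $\mathfrak n/\mathfrak n^2$, hence on
$\Tor^P_i(\kappa,\kappa)=\bigwedge^i(\mathfrak n/\mathfrak n^2)$ for $i>0$.
Therefore
$$L\otimes^{\mathbf L}_{D_0}\kappa\simeq
\kappa\otimes^{\mathbf L}_{P_\infty}\kappa\simeq\kappa .$$
It follows that restriction of scalars is an isomorphism
$$\kappa[\zeta_1,\dots,\zeta_c]=\Ext_L(\kappa,\kappa)
\xrightarrow{\ \sim\ }\Ext_{D_0}(\kappa,\kappa),\qquad|\zeta_i|=2 .$$
This gives (i) by duality. As $D_0$ is local, $V$ has a finite filtration with
trivial quotients, and (ii) follows.
\end{proof}

\begin{proposition}\label{pr:EM}
Let $F=K(\Lambda,m)$ with $m\geq2$. Then $E^*F=E_*[[t_1,\dots,t_{d(F)}]]$, and
any such generators $t_i\in\widetilde E^0F$ form a system of parameters.
\end{proposition}

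\begin{proof}
The first assertion follows from Theorem~\ref{th:RW}. Let $M$ be a finite local
system. Then $K\otimes_EM$ is a module over the ring spectrum
$R=K\otimes\Sigma^\infty_+\Omega F$, with finite dimensional homotopy $V$, and
$K\otimes_EC^*(F;M)\simeq\Hom_R(K,K\otimes_EM)$. With $D=\pi_*R$, there is a
spectral sequence
$$\Ext_D(K_*,V)\Longrightarrow\pi_*\big(K\otimes_EC^*(F;M)\big),$$
which is a module over the one for $M=E$; see~\cite[IV.4]{EKMM}. Both converge
strongly, since each $\Ext^s$ is finite dimensional. The one for $M=E$ collapses
by Lemma~\ref{lm:EM}(i). By Lemma~\ref{lm:EM}(ii), the limit page for $M$ is
then a subquotient of a finite module over the Noetherian ring
$\Ext_D(K_*,K_*)$. So the abutment is finitely generated over $K^*F=K_*[[t]]$.

Apply this to $M/t$. The abutment is now also killed by a power of each $t_i$,
so it is finite dimensional.
\end{proof}

\section{The case of a trivial cokernel}

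\begin{theorem}\label{th:tower}
Let $Z$ be a $p$-torsion free tower of length at most $m$, and let
$F=K(\pi_mZ,m)\to Z\to Y$ be its last Postnikov fibration. Then $K_*Z$ is even,
$K_*F\to K_*Z$ is injective, and $E^*Z$ is a power series ring over $E^*Y$ in
$d(F)$ variables. Consequently
$$E^*Z\cong E_*[[t_1,\dots,t_{d(Z)}]],$$
where the $t_i$ form a system of parameters on $Z$.
\end{theorem}

\begin{proof}
We argue by induction on $m$. The case $m=2$ is Proposition~\ref{pr:EM}. Let
$m\geq3$. For $2\leq j\leq m-1$, let $F_j=K(\pi_jZ,j)\to Z_j\to Z_{j-1}$ be the
Postnikov fibrations, so that $Y=Z_{m-1}$. They are principal. Consider the
Pontryagin algebras
$$R_j=K_*\Omega Z_j,\qquad D_j=K_*\Omega F_j .$$
Note that $R_2=D_2$.

\smallskip

\emph{Step 1. For $3\leq j\leq m-1$, the algebra $D_j$ is central in $R_j$, the
algebra $R_j$ is flat over it, and $K_*\otimes_{D_j}R_j=R_{j-1}$.}

The action $F_j\times Z_j\to Z_j$ shows that $\Omega F_j\to\Omega Z_j$ is
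central up to homotopy. Since $D_j$ is even, its elements lift to completed
$E$-homology. So they are central in $R_j$, even when $K$ is not commutative.

The universal cover $U$ of $\Omega Z_j$ is a $p$-torsion free tower of length at
most $j-1$, with last fiber $\Omega F_j$. By induction $D_j\to K_*U$ is
injective. Loop multiplication gives a $p$-local equivalence
$(S^1)^a\times U\to\Omega Z_j$, where $a=\rk\pi_2Z$. Hence $D_j\to R_j$ is
injective.

Let $B\subset D_j$ be one of the subalgebras of Lemma~\ref{lm:EM}(iv). As $D_j$
is an injective $B$-module, there is a $B$-linear retraction $r:R_j\to D_j$.
Lemma~\ref{lm:LH} gives an isomorphism $R_j\cong D_j\otimes R_{j-1}$. It is
$B$-linear, because the map $\Omega Z_j\to\Omega Z_j\times\Omega Z_{j-1}$ is
equivariant for $\Omega F_j$, acting on the target through the first factor
only. So $R_j$ is flat over each $B$, and hence over $D_j$. The bar spectral
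sequence $\Tor^{D_j}(K_*,R_j)\Rightarrow R_{j-1}$ now gives the last assertion.

\smallskip

\emph{Step 2. $\Tor^{R_j}(K_*,K_*)$ is concentrated in even total degree.}

By Step 1 there is a change of rings spectral sequence
$$\Tor^{R_{j-1}}\big(K_*,\Tor^{D_j}(K_*,K_*)\big)\Longrightarrow
\Tor^{R_j}(K_*,K_*).$$
The action of $R_{j-1}$ on the inner term is trivial, since $D_j$ is central.
The claim follows from Lemma~\ref{lm:EM}(i) by induction on $j$.

\smallskip

\emph{Step 3. If $k:Y\to BF$ is the last $k$-invariant, then
$\varphi=(\Omega k)_*:R_{m-1}\to K_*F$ is trivial.}

The map $\varphi$ preserves products and coproducts. By Lemma~\ref{lm:EM}(iii)
it is trivial on $D_{m-1}$. By Step 1 it therefore factors through a map
$R_{m-2}\to K_*F$, which again preserves products and coproducts. This map is
trivial on $D_{m-2}$ for the same reason, and so on down to $R_2=D_2$.

\smallskip

\emph{Step 4.} The space $Z$ is the homotopy quotient of $F$ by $\Omega Y$,
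acting by translation through $\Omega k$. By Step 3, its bar spectral sequence
has the form
$$\Tor^{R_{m-1}}(K_*,K_*)\otimes K_*F\Longrightarrow K_*Z .$$
By Step 2 it is even, so it collapses. Thus $K_*Z$ is even and the edge map
$K_*F\to K_*Z$ is injective. We may therefore choose classes
$t_i\in\widetilde E^0Z$ lifting power series generators of $K^0F$. They define a
continuous section of $K^0Z\to K^0F$. The dual of Lemma~\ref{lm:LH} gives
$K^0Z=(K^0Y)[[t]]$, hence $E^*Z=(E^*Y)[[t]]$. The assertion about parameters
follows from Proposition~\ref{pr:EM} and Lemma~\ref{lm:fib}(ii).
\end{proof}

An arbitrary tower can be compared with $p$-torsion free ones from both sides.

\begin{lemma}\label{lm:isog}
For every tower $Z$ there are rational equivalences $Z''\to Z\to Z'$, where $Z'$
and $Z''$ are $p$-torsion free towers.
\end{lemma}

\begin{proof}
We use induction on the length $m$, which neither construction increases. Write
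$K(\pi,m)\to Z\to Y$, with $k$-invariant $k$.

Suppose $f:Y\to Y'$ has been constructed. Let $\Lambda$ be $\pi$ modulo torsion,
and let $\bar k\in H^{m+1}(Y;\Lambda)$ be the image of $k$. Since $f^*$ is a
rational isomorphism, $a\bar k=f^*k'$ for some integer $a\geq1$ and some class
$k'$. We let $Z'$ be the fiber of $k'$.

For $Z''$ we prove more: given $n$, the map $Z''\to Z$ can be chosen to vanish
on $H^i(-;\F_p)$ for $0<i\leq n$. By composing such maps, one can then kill any
given class of positive degree with coefficients in a finite abelian $p$-group.

Choose $b$ such that $p^b\pi$ has no $p$-torsion, and put $\pi''=p^{b+1}\pi$.
The mod $p$ cohomology of $K(p^b\pi,m)$ is generated, as an algebra over the
Steenrod algebra, by $\Hom(p^b\pi,\F_p)$. So $K(\pi'',m)\to K(\pi,m)$ vanishes
on reduced mod $p$ cohomology. By induction, choose $Y''\to Y$ which vanishes on
$H^i(-;\F_p)$ for $0<i\leq n$ and kills the image of $k$ in
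$H^{m+1}(Y;\pi/\pi'')$. Then $k$ lifts to $H^{m+1}(Y'';\pi'')$, and the lift
defines $Z''\to Z$. This map vanishes on the second page of the Serre spectral
sequence in total degrees $1,\dots,n$. So it strictly raises the Serre
filtration in these degrees. It remains to repeat the construction $n+1$ times.
\end{proof}

\begin{corollary}\label{co:tower}
Every tower $Z$ has a system of parameters of length $d(Z)$, and
$\dim E^0Z=h+d(Z)$.
\end{corollary}

\begin{proof}
The two maps in Lemma~\ref{lm:isog} have $\pi$-finite fibers. So the $d(Z)$
parameters on $Z'$ given by Theorem~\ref{th:tower} pull back to systems of
parameters on $Z$ and on $Z''$. By Lemma~\ref{lm:Nak}, $\dim E^0Z\leq h+d(Z)$,
and $E^0Z''$ is finite over $E^0Z$. Since $\dim E^0Z''=h+d(Z)$, equality holds.
\end{proof}

\section{The case of a compact cokernel}\label{sec:compact}

\begin{theorem}\label{th:main}
Let $X$ be a space of compact type, for instance the classifying space of a
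compact Lie $n$-group, and let $d=d(X)$. Then $E^0X$ is a complete Noetherian
local ring of Krull dimension $h+d$. There is a power series subring
$$E_*[[y_1,\dots,y_d]]\subset E^*X$$
over which $E^*(X;M)$ is finitely generated for every finite local system $M$.
This applies in particular to $E^*X$ and to $K^*X$.
\end{theorem}

\begin{proof}
Let $N$ be the normalizer of a maximal torus $T$ of $G$, and let $W=N/T$. The
map $q:X_T\to X_N$ is a Galois covering with finite group $W$. The map
$g:X_N\to X$ is a bundle whose fiber $G/N$ is a connected closed manifold of
Euler characteristic $1$. We first observe the following.
\begin{equation}\label{eq:detect}
\parbox{0.8\textwidth}{\it A sequence $y$ in $E^0X$ which pulls back to a system
of parameters on $X_T$ is a system of parameters on $X$.}
\end{equation}
Indeed, it is a system of parameters on $X_N$, by Lemma~\ref{lm:fib} applied to
$X_T\to X_N\to BW$. The fiberwise Becker--Gottlieb transfer~\cite{BG} makes
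every local system $M$ a retract of $g_*g^*M$. So $C^*(X;M/y)$ is a retract of
the finite module $C^*(X_N;M/y)$.

\smallskip

Next we construct classes on $X$ which restrict to a system of parameters on
$F$. Let $t_1,\dots,t_d$ be a system of parameters on $X_T$, given by
Corollary~\ref{co:tower}. Since $E$ is an $E_\infty$-ring, there is a
multiplicative norm
$$\mathrm{Nm}:E^0(X_T\times\mathbb{CP}^\infty)\to
E^0(X_N\times\mathbb{CP}^\infty),\qquad
q^*\mathrm{Nm}(a)=\prod_{w\in W}w^*a .$$
Write $E^0\mathbb{CP}^\infty=E_0[[z]]$. For $1\leq j\leq|W|$, let
$s_{ij}\in E^0X_N$ be the coefficient of $z^j$ in $\mathrm{Nm}(1+t_iz)$. The
classes $q^*s_{ij}$ are the elementary symmetric functions of the $w^*t_i$, so
the ideal they generate contains $t_i^{|W|}$. By Lemma~\ref{lm:Nak} they form a
system of parameters on $X_T$. The fiber of $F\to X_T$ is $T$, so the $s_{ij}$
restrict to a system of parameters on $F$.

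Let $x_{ij}\in E^0X$ be the transfer of $s_{ij}$ along $g$. Over $F$ the bundle
$g$ is the trivial bundle $F\times G/N$. Its transfer is induced by a stable map
$S^0\to\Sigma^\infty_+(G/N)$ of degree $1$. As $G/N$ is connected, this map is
the inclusion of a point. Hence $x_{ij}|_F=s_{ij}|_F$.

\smallskip

Let $c$ be the sequence of Chern classes, in $\widetilde E^0BG$, of a faithful
unitary representation. The first Chern classes of its weights generate the
augmentation ideal of $E^0BT$, and they are nilpotent modulo $c$. By
Lemma~\ref{lm:Nak}(ii), and by~\eqref{eq:detect} applied to $BG$, the sequence
$c$ is a system of parameters on $BG$. By Lemma~\ref{lm:fib}, $(x,c)$ is a
system of parameters on $X$. Thus $E^0X$ is complete, Noetherian and local.

\smallskip

It remains to count parameters. The fiber of $X_T\to X$ is the finite complex
$G/T$, so $E^0X_T$ is finite over the image $S$ of $E^0X$. By
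Corollary~\ref{co:tower}, $\dim S=h+d$ and $\dim S/\m S\leq d$. Choose
$y_1,\dots,y_d\in\widetilde E^0X$ such that $S/(\m,y)$ has finite length. By
Lemma~\ref{lm:Nak}(ii) and~\eqref{eq:detect}, $y$ is a system of parameters on
$X$. Lemma~\ref{lm:Nak}(i) now gives the finiteness assertion, and
$\dim E^0X\leq h+d=\dim S\leq\dim E^0X$. The finite map $E_0[[y]]\to E^0X$ is
injective, because its source is a domain of the same dimension.
\end{proof}

The following criterion leads to an analogue of Borel's theorem.

\begin{proposition}\label{pr:Borel}
Let $F\to X\to BG$ be of compact type, with $G$ connected and $F$ $p$-torsion
free. Assume that the restriction $K^*X_T\to K^*(G/T)$ to the fiber of
$X_T\to X$ is surjective. Then $K^*X$ is even, $E^*X_T$ is free of rank $|W|$
over $E^*X$, and
$$E^*X=(E^*X_T)^W\cong E_*[[y_1,\dots,y_{d(X)}]].$$
\end{proposition}

\begin{proof}
By Theorem~\ref{th:tower}, $E^*X_T$ is a power series ring and surjects onto
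$K^*X_T$. So we can choose $|W|$ classes in $E^0X_T$, one of them equal to $1$,
which restrict to a basis of $E^*(G/T)$. By the Leray--Hirsch theorem they form
a basis of $E^*X_T$ over $E^*X$, and of $K^*X_T$ over $K^*X$. Thus $K^*X$ is
even. The ring $K^0X=E^0X/\m$ is complete, Noetherian and local, and the regular
local ring $K^0X_T$ is finite free over it. Hence it is
regular~\cite[Theorem~23.7]{Mat} of dimension $d(X)$. So $K^0X$, and with it
$E^0X$, is a power series ring in $d(X)$ variables.

The group $W$ acts on $E^0X_T$ over $E^0X$. The map from the second Postnikov
section of $X_T$ to $BT$ has a section, so $E^0BT\subset E^0X_T$ by
Theorem~\ref{th:tower}. The action is therefore faithful. The extension of
fraction fields has degree $|W|$, so it is Galois with group $W$. As $E^0X$ is
integrally closed, it equals $(E^0X_T)^W$.
\end{proof}

If $H^*(G;\Z)$ has no $p$-torsion, then $H^*(BT;\F_p)\to H^*(G/T;\F_p)$ is
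already surjective~\cite{Bo}, and so is $K^*BT\to K^*(G/T)$. We obtain:

\begin{corollary}
Let $\cG$ be a compact Lie $n$-group such that $G$ is connected, $H^*(G;\Z)$ has
no $p$-torsion, and the $A_j$ are tori. Then $E^*(B\cG)$ is a power series ring,
and the number of its variables is given by~\eqref{eq:dim}.
\end{corollary}

\begin{remark}
The real cohomology of such a $2$-group depends on a transgression with values
in $H^4(BG)$; see~\cite[\S6]{GX}. By the corollary, the ring $E^*(B\cG)$ does
not.
\end{remark}

\section{The case of the string $2$-group}

In this section $G$ is compact, simple and simply connected. The space
$X=B\String(G)$ is the fiber of a generator $BG\to K(\Z,4)$. So $F=K(\Z,3)$,
$X_T=B\cT$ and $d(X)=\rk G+h-1$. The $2$-group $\cT$ is a categorical torus in
the sense of~\cite{Ga}.

\begin{theorem}\label{th:string}
Assume that we are in neither of the following cases:
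\begin{enumerate}
\item[{\rm(a)}] $p=2$, $G=\Spin(n)$ with $n\geq15$, and $h\geq3$;
\item[{\rm(b)}] $p=2$, $G=E_8$, and $h\geq4$.
\end{enumerate}
Then $K^*(B\String(G))$ is even, $E^*(B\cT)$ is free of rank $|W|$ over
$E^*(B\String(G))$, and
$$E^*(B\String(G))=E^*(B\cT)^W\cong E_*[[y_1,\dots,y_{\rk G+h-1}]].$$
\end{theorem}

We shall verify the hypothesis of Proposition~\ref{pr:Borel}. Here $H^*$ denotes
mod $p$ cohomology, and the $Q_i$ are the Milnor operations. Let $\pi:G\to G/T$
be the projection and let $j:G/T\to X_T$ be the fiber inclusion. The map
$F\to X_T$ lies over $X$, and it induces $\pi$ on the fibers over $X$. Hence
$j\pi$ factors as
\begin{equation}\label{eq:x3}
G\xrightarrow{\ x_3\ }K(\Z,3)=F\longrightarrow X_T,
\end{equation}
where $x_3$ generates $H^3(G;\Z)$.

We recall some classical facts; see~\cite{Kac} and~\cite[Chapter~VII]{MT}. The
kernel of $\pi^*:H^*(G/T)\to H^*G$ is the ideal generated by $H^2(G/T)$. The
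image $P(G)$ of $\pi^*$ is $\F_p$ except in the following cases, where we list
the degrees of a minimal set of algebra generators.
$$
\begin{array}{c|l|l}
p&G&\text{degrees}\\ \hline
2&\Spin(n)&2i,\ \ i\text{ odd},\ 3\leq i<n/2\\
2&G_2,\ F_4,\ E_6&6\\
2&E_7&6,\ 10,\ 18\\
2&E_8&6,\ 10,\ 18,\ 30\\
3&F_4,\ E_6,\ E_7&8\\
3&E_8&8,\ 20\\
5&E_8&12
\end{array}
$$
A generator of degree $2p^i+2$ can be taken to be $Q_ix_3$. For $p=2$ and
$i=1,2,3$ these classes are $x_3^2$, $(Sq^2x_3)^2$ and $(Sq^4Sq^2x_3)^2$. For
$p$ odd they are $\beta\mathcal P^1x_3$ and
$\beta\mathcal P^p\mathcal P^1x_3$, up to sign. Finally, the odd degree
generators of $H^*G$ can be chosen transgressive in the fibration
$G\to G/T\to BT$.

Let $k$ be the connective Morava $K$-theory of height $h$, with $k_*=\F_p[v]$.
There is a cofiber sequence
\begin{equation}\label{eq:k}
\Sigma^{2p^h-2}k\xrightarrow{\ v\ }k\xrightarrow{\ \rho\ }H\F_p
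\xrightarrow{\ \partial\ }\Sigma^{2p^h-1}k,
\end{equation}
and $\rho\partial$ is a unit multiple of $Q_h$. Let $S\subset k^*(G/T)$ be the
subring of those $y$ such that $v^ay\in j^*k^*(X_T)$ for some $a\geq0$. The next
two lemmas produce elements of the subalgebra $\pi^*\rho(S)$ of $P(G)$.

\begin{lemma}\label{lm:Q}
For all $i\geq1$ one has $Q_ix_3\in\pi^*\rho(S)$.
\end{lemma}

\begin{proof}
For line bundles $L$ and $L'$, the virtual bundle $(L-1)(L'-1)$ has $c_1=0$ and
$c_2=-c_1(L)c_1(L')$. So every class in $H^4(BT;\Z)$ is the second Chern class
of a map $BT\to BSU$. Applying this to the $k$-invariant of $X_T$, we obtain a
map $X_T\to BU\langle6\rangle$ which is the identity on the fibers $K(\Z,3)$.

By Stong and Singer~\cite{St,Si} (see also~\cite[\S4]{AHS}),
$H^*BU\langle6\rangle$ is even, and its image in $H^*K(\Z,3)$ contains the
classes $Q_i\iota_3$ for $i\geq1$. By evenness,
$\rho:k^*BU\langle6\rangle\to H^*BU\langle6\rangle$ is surjective. The lemma now
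follows from~\eqref{eq:x3}.
\end{proof}

The second lemma is an argument of Yagita; compare~\cite{Ya}.

\begin{lemma}\label{lm:Yag}
If $x\in H^*G$ is transgressive in the fibration $G\to G/T\to BT$, then
$Q_hx\in\pi^*\rho(S)$.
\end{lemma}

\begin{proof}
Let $C$ be the cofiber of $\pi$ and let $c:C\to BT$ be the induced map. By
hypothesis $\delta x=c^*b$ for some $b\in\widetilde H^*BT$. Lift $b$ to
$\tilde b\in\tilde k^*BT$. The classes $c^*\tilde b$ and $x$ form a commutative
square from $C\to\Sigma G$ to a suspension of $\rho:k\to H\F_p$. Complete it to
a map from the cofiber sequence $G/T\to C\to\Sigma G$ to a suspension
of~\eqref{eq:k}. This gives a class $y\in k^*(G/T)$ such that $vy$ is the
pullback of $\tilde b$ and $\pi^*y=\pm\partial x$. The map $G/T\to BT$ factors
through $j$, so $y\in S$. Moreover $\pi^*\rho(y)$ is a unit multiple of $Q_hx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:string}]
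We claim that $\pi^*\rho(S)=P(G)$. By the table and Lemma~\ref{lm:Q}, this is
clear unless $p=2$ and $G$ is $\Spin(n)$ with $n\geq15$, or $E_8$.

Let $G=\Spin(n)$ and $h\leq2$. For $a<n$, let $x_a\in H^aG$ be the suspension of
the Stiefel--Whitney class $w_{a+1}$. These classes are transgressive, and
$P(G)$ is generated by the $x_{2i}$ with $i$ as in the table. The Steenrod
algebra acts on the $x_a$ as on the powers of the generator of
$H^*\mathbb{RP}^{n-1}$. Hence $x_{2i}=Q_hx_{2i+1-2^{h+1}}$ for $i\geq7$, and
Lemma~\ref{lm:Yag} provides the missing generators.

Let $G=E_8$ and $h\leq3$. One has
$$H^*E_8=\F_2[x_3,x_5,x_9,x_{15}]/(x_3^{16},x_5^8,x_9^4,x_{15}^4)\otimes
\textstyle\bigwedge(x_{17},x_{23},x_{27},x_{29}),$$
with $x_5=Sq^2x_3$, $x_9=Sq^4x_5$ and $x_{17}=Sq^8x_9$. Let $I$ be the ideal
generated by the image of $\widetilde H^*K(\Z,3)$. It is stable under the
Steenrod algebra. In degrees $1$ to $30$, the quotient by $I$ has the basis
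$x_{15},x_{23},x_{27},x_{29},x_{15}^2$. Let $x\equiv x_{15}$ modulo $I$ be a
transgressive generator. For degree reasons, the only monomial of degree $15$ in
the $Sq^{2^i}$ which can be nonzero on $x$ modulo $I$ is $Sq^1Sq^2Sq^4Sq^8$. It
is indeed nonzero, because $Sq^{15}x=x^2$. Since $Q_0=Sq^1$ and
$Q_{i+1}=[Sq^{2^{i+1}},Q_i]$, we get
$$Q_1(Sq^4Sq^8x)\equiv Q_2(Sq^8x)\equiv Q_3x\equiv x_{15}^2\pmod I .$$
Steenrod squares of transgressive classes are transgressive. So, by
Lemma~\ref{lm:Yag}, $\pi^*\rho(S)$ contains a class of degree $30$ which is not
in $I$. The decomposable elements of $P(G)$ of degree $30$ lie in $I$, so this
class is the missing generator. The claim is proved.

The subring $\rho(S)$ contains $H^2(G/T)$, which comes from $BT$ because $G$ is
simply connected. By the claim it surjects onto $H^*(G/T)/(H^2)$. Hence
$\rho(S)=H^*(G/T)$. As $k^*(G/T)$ is a finite free $\F_p[v]$-module, the graded
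Nakayama lemma gives $S=k^*(G/T)$. Inverting $v$, we see that $j$ is surjective
in $K(h)$-cohomology, hence in $K$-cohomology. Now apply
Proposition~\ref{pr:Borel}.
\end{proof}

The two families of exceptions cannot be removed.

\begin{proposition}
Let $p=2$. Assume that $G=\Spin(n)$, $n\geq15$ and $h\geq4$, or that $G=E_8$ and
$h\geq5$. Then $E^0X\to E^0X_T$ is not injective, and $E^0X$ is not a domain.
\end{proposition}

\begin{proof}
We first find an elementary abelian $2$-subgroup $V\subset G$, of rank at most
$h$ and contained in no torus, such that $BV\to BG$ lifts to $X$. Since
$H^4(BV;\Z)$ embeds in $H^4(BV;\F_2)$, the obstruction to lifting can be
computed modulo $2$.

For $\Spin(n)$, take the reduced real regular representation of $V=(\Z/2)^4$,
plus a trivial summand. Its nonzero Stiefel--Whitney classes of positive degree
are the Dickson invariants, of degrees $8,12,14,15$. So it lifts to $\Spin(n)$,
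the obstruction $w_4$ vanishes, and $w_{15}\neq0$ shows that $V$ lies in no
torus. The group $E_8$ has a subgroup $V=(\Z/2)^5$ with finite centralizer whose
normalizer induces all of $GL_5(\F_2)$; see~\cite{Gr}. The obstruction vanishes,
because this group has no nonzero invariant of degree $4$.

Let $e\in E^0BG$ be the transfer of $1$ along $BT\to BG$. By the double coset
formula~\cite{Fe}, $e$ restricts to $|W|$ on $BT$. Since $V$ has no fixed point
on $G/T$, the restriction of $e$ to $BV$ is an integral combination of transfers
from proper subgroups. The character of~\cite{HKR} attached to a surjection
$\Z_2^h\to V$ is a ring map from $E^0BV$ to a field of characteristic zero which
kills all such transfers. So $e-|W|$ is nonzero on $BV$, hence on $X$, while it
vanishes on $X_T$.

By the proof of Theorem~\ref{th:main}, the image of $E^0X$ in $E^0X_T$ has the
same dimension as $E^0X$. Therefore $E^0X$ is not a domain.
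\end{proof}

\begin{remark}
We do not know whether the conclusion of Theorem~\ref{th:string} holds for $h=3$
in case~(a), or for $h=4$ in case~(b). A related link between Morava $K$-theory
and the vanishing of the Rost invariant, for torsors over fields, was found by
Sechin and Semenov~\cite{SS}.
\end{remark}

At height $2$ one can descend from $\String(G)$ to $G$.

\begin{corollary}
Let $h=2$. For every prime $p$, $K^*BG$ is even and $E^*BG=(E^*BT)^W$.
\end{corollary}

\begin{proof}
Every module over $K_*F$ is flat, as we saw in the proof of Lemma~\ref{lm:EM}.
So the bar spectral sequence of the principal fibration $X\to BG$ shows that
$K_*X\to K_*BG$ is surjective. The map $K_*X_T\to K_*X$ is surjective by
Theorem~\ref{th:string}. Hence $K_*BT\to K_*BG$ is surjective. Thus $K^*BG$ is
even, and $E^*BG$ is a direct summand of the $E_*$-module $E^*BT$. By the double
coset formula this summand contains $|W|a$ for every invariant $a$. As $E^*BT$
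is torsion-free, it contains $a$.
\end{proof}

\section{The case of $[G\to\Aut^+(G)]$}

Let $G$ be compact and connected, with center of dimension $n$. If $n\leq1$,
then $\Out(G)$ is finite. So Theorem~\ref{th:main} applies to $[G\to\Aut(G)]$
and to its orientation preserving version $[G\to\Aut^+(G)]$, with $d=n(h-1)$.
For $n=2$ finiteness can fail.

\begin{proposition}
Let $X$ be the classifying space of $[T^2\to SL(2,\Z)]$. Assume that $h=2$,
$p\geq5$ and $\kappa$ is algebraically closed. Then $E^0X=E_0$ and
$$E^1X\cong H^1\big(SL(2,\Z);\mathbb D\big),\qquad
\mathbb D=\lim_jE_0[(\Z/p^j)^2].$$
This module surjects onto $H^1(\Gamma_1(p^j);E_0)$ for every $j$. In particular
it is not finitely generated over $E^0X$.
\end{proposition}

\begin{proof}
By Theorem~\ref{th:RW}, $\Spf E^0K(\Z,3)$ is a deformation of a one-dimensional
formal group of height $1$ over $\kappa$. It is therefore isomorphic to the
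multiplicative formal group. Hence $E^0K(\Z^2,3)\cong\mathbb D$ as a module over
$SL(2,\Z)$. This group has cohomological dimension $1$ over $\Z[1/6]$. So the
spectral sequence of the fibration $K(\Z^2,3)\to X\to BSL(2,\Z)$ gives
$E^iX=H^i(SL(2,\Z);\mathbb D)$ for $i=0,1$.

The $p^{2a}$ lifts to $(\Z/p^{j+a})^2$ of a nonzero vector of $(\Z/p^j)^2$ lie
in a single orbit. So the coefficient of this vector in an invariant element of
$\mathbb D$ is divisible by every power of $p$, and it vanishes. Thus
$E^0X=E_0$.

The functor $H^1$ is right exact on these modules, and $\mathbb D$ surjects onto
the permutation module of the orbit of $(1,0)\in(\Z/p^j)^2$. Shapiro's lemma
gives the surjection onto $H^1(\Gamma_1(p^j);E_0)$. The groups $\Gamma_1(p^j)$
are free, and their ranks tend to infinity with $j$.
\end{proof}

\end{document}
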